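\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\U{\mathrm{U}_r^{d+1}}
\newcommand\Z{\mathbb{Z}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arcosh}{arcosh}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title[Interlacing decompositions and the Veronese construction]
{The optimal bound for interlacing symmetric decompositions in the Veronese construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $h$ be a polynomial of degree $s\le d$ with nonnegative coefficients that satisfy the inequalities of Hibi and Stanley. Jochemko proved that the $r$-th Veronese transform of $h$ has a real-rooted symmetric decomposition for $r\ge\max\{s,d+1-s\}$. She asked whether the decomposition is interlacing in this range, or at least for $r\ge d+1$. We show that both answers are negative and find the optimal bound for large $d$. If $2s\ge d+4$, it equals $r_0$ or $r_0+1$ for an explicit integer $r_0=\kappa d(2s-d-1)+O(d)$, where $\kappa=0.3006\ldots$. If $2s\le d+3$, it equals $d-s/2+o(d)$.

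In Ehrhart theory, it follows that the dilation factor needed to guarantee an interlacing decomposition of the $h^\ast$-polynomial grows at most quadratically with the dimension. We construct lattice simplices for which quadratic growth is necessary.
\end{abstract}

\maketitle

\section{Introduction}
Suppose that $\sum_{n\ge0}a_nt^n=h(t)/(1-t)^{d+1}$ for a polynomial $h$. Keeping every $r$-th term of the sequence produces a new numerator $\U h$:
\[
\sum_{n\ge0}a_{rn}t^n=\frac{\U h(t)}{(1-t)^{d+1}}\,.
\]
This paper concerns the zeros of $\U h$ when $h(t)=h_0+\cdots+h_st^s$ has degree $s\le d$, has nonnegative coefficients, and satisfies
\begin{itemize}
\item[(H)] $\sum_{j\le i}h_j\ \ge\ \sum_{j\ge d+1-i}h_j$ for all $i$, and
\item[(S)] $\sum_{j\le i}h_j\ \le\ \sum_{j\ge s-i}h_j$ for all $i$.
\end{itemize}
By theorems of Stanley \cite{Stanley80,Stanley91} and Hibi \cite{Hibi}, the $h^\ast$-polynomial of a $d$-dimensional lattice polytope $P$ has all these properties. In that case $\U h$ is the $h^\ast$-polynomial of $rP$. For Hilbert series, the operator describes the passage to the $r$-th Veronese subalgebra.

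A polynomial of degree at most $d$ can be written in exactly one way as $p(t)+tq(t)$ with $p(t)=t^dp(1/t)$ and $q(t)=t^{d-1}q(1/t)$. This \textbf{symmetric decomposition} was used in Ehrhart theory by Stapledon \cite{Stapledon}, and its zeros were studied by Br\"and\'en and Solus \cite{BS}. It is \textbf{nonnegative} or \textbf{real-rooted} if both $p$ and $q$ are. We call it \textbf{interlacing} if it is nonnegative and real-rooted and the zeros of $q$ interlace those of $p$.

Brenti and Welker \cite{BW} and Beck and Stapledon \cite{BeckStapledon} showed that $\U h$ is real-rooted for large $r$, and Jochemko \cite{J18} proved that $r\ge s$ suffices. Nill \cite{Nill} recently extended eventual real-rootedness from dilates to polytopes of large lattice width. Strengthening a result of Higashitani \cite{Higashitani}, Jochemko \cite[Theorem 1.1]{J22} proved that the symmetric decomposition of $\U h$ is nonnegative and real-rooted for $r\ge\max\{s,d+1-s\}$. She obtained interlacing in two cases: for these $r$ if $h$ is symmetric, and for $r\ge d+1$ if $s\le(d+1)/2$. She then asked \cite[Question 1]{J22} whether interlacing always holds for $r\ge d+1$, or even for $r\ge\max\{s,d+1-s\}$.

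For $r\ge d+1$, Athanasiadis and Tzanaki \cite[Theorems 1.2 and 4.1]{AT} removed (S) from the real-rootedness theorem. They also proved interlacing under the additional hypothesis that $h_ih_{d-i}\ge h_{i+1}h_{d+1-i}$ for $1\le i<d$. For the behavior of interlacing decompositions under Hadamard products, see \cite{BFJ}.

We prove interlacing without an additional hypothesis on $h$ and find out how large $r$ must be. Let $\rho(d,s)$ be the least integer such that $\U h$ has an interlacing decomposition for all $r\ge\rho(d,s)$ and all $h$ of degree $s$ as above. Put
\[
\ell=d+1-s,\qquad m=s-\ell=2s-d-1,\qquad c=\lfloor d/2\rfloor .
\]
For $m\ge1$ let
\[
W(z)=\prod_{j=c}^{s-1}(1+jz)\Big/\prod_{j=\ell}^{c-1}(1-jz),
\]
and let $r_0=r_0(d,s)$ be the least integer $r\ge s$ with
\begin{equation}\label{eq:r0}
W\big(\tfrac1r\big)+W\big(-\tfrac1r\big)\ \le\ 2W\big(\tfrac1{2r}\big)+2W\big(-\tfrac1{2r}\big).
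\end{equation}
Our main theorem reads as follows. Its error terms are uniform in $s$.

\begin{thm}\label{thm:main}
There is a constant $d_0$ such that the following holds for all $d\ge d_0$.
\begin{itemize}
\item[(i)] If $2s\ge d+4$, then $\rho(d,s)\in\{r_0,r_0+1\}$. More precisely, interlacing holds for all $h$ if $r>r_0$, and it fails for some $h$ whenever $s\le r<r_0$. Moreover,
\[
r_0=\kappa\,d\,(2s-d-1)+O(d),\qquad \kappa=\Big(4\arcosh\tfrac{1+\sqrt3}{2}\Big)^{-1}=0.3006\ldots
\]
\item[(ii)] If $2s\le d+3$, then interlacing holds for all $r\ge d+1-s/2$, and $\rho(d,s)=d-s/2+o(d)$.
\end{itemize}
In the affirmative statements, Property \textup{(S)} is not needed when $r\ge d+1$.
\end{thm}

\begin{cor}\label{cor:question}
For large $d$, we have $\rho(d,s)\le d+1$ if and only if $2s\le d+4$. The optimal bound that depends only on $d$ is $\kappa d^2+O(d)$.
\end{cor}

Thus both parts of Jochemko's question have a negative answer. The bound $r\ge d+1$ fails already for $d=6$ (Example~\ref{ex:six}). We do not compute $d_0$, and part (i) leaves the single value $r=r_0$ undecided. The following bounds hold without a largeness assumption on $d$. The first of them sharpens \cite[Proposition 5.2]{J22}.

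\begin{thm}\label{thm:explicit}
Let $h$ have degree $s\le d$ and nonnegative coefficients. Then $\U h$ has an interlacing decomposition in each of the following cases:
\begin{itemize}
\item[(i)] $s\le(d+1)/2$, $h$ satisfies \textup{(S)}, and $r\ge d+1-s/2$;
\item[(ii)] $d\ge3$, $h$ satisfies \textup{(H)}, and $r\ge3d^2$.
\end{itemize}
\end{thm}

Our starting points are the interlacing sequences of \cite{J18} and the criterion of \cite{BS,J22}, which are recalled in Section~\ref{sec:prelim}. Section~\ref{sec:lower} contains the lower bounds. For the upper bounds we fix a negative number $t$ and study the value of $\U(t^i)$ as a function of $i$. This function is a discrete relative of Schoenberg's exponential Euler splines \cite{Schoenberg}. In Section~\ref{sec:explicit} we prove a reflection inequality and a Laguerre-type inequality for it, and deduce Theorem~\ref{thm:explicit}. In Section~\ref{sec:optimal} we show that near the extreme zeros it is close to a difference of two exponentials, and deduce Theorem~\ref{thm:main}.

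Section~\ref{sec:ehrhart} treats lattice polytopes. There we construct $d$-dimensional simplices whose $\lfloor d^2/8\rfloor$-th dilates have no interlacing decomposition (Theorem~\ref{thm:polytope}).

\section{Preliminaries}\label{sec:prelim}
\subsection{Interlacing polynomials}
All polynomials in this subsection are nonzero and real-rooted, with nonnegative coefficients. We write $f\preceq g$ if the zeros $\alpha_1\ge\alpha_2\ge\cdots$ of $f$ and $\gamma_1\ge\gamma_2\ge\cdots$ of $g$ satisfy $\gamma_1\ge\alpha_1\ge\gamma_2\ge\alpha_2\ge\cdots$. As usual, the zero polynomial is considered to interlace, and to be interlaced by, each such polynomial.

For $\tau>0$ let $\nu(f)=\nu_\tau(f)$ be the number of zeros of $f$ in $[-\tau,0]$, counted with multiplicity. If $f(-\tau)\ne0$, its sign is $(-1)^{\nu(f)}$. We have $f\preceq g$ if and only if $\nu(f)\le\nu(g)\le\nu(f)+1$ for all but finitely many $\tau$.

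A sequence $(f_1,\dots,f_k)$ is \textbf{interlacing} if $f_i\preceq f_j$ for $i\le j$. Every nonzero nonnegative combination $f$ of such a sequence is real-rooted and satisfies $f_1\preceq f\preceq f_k$; see \cite{Branden}. Finally, $f\preceq g$ implies
\begin{equation}\label{eq:minor}
[t^{n+1}]f\cdot[t^n]g\ \le\ [t^n]f\cdot[t^{n+1}]g\qquad\text{for all }n,
\end{equation}
because the associated Hurwitz matrix is totally nonnegative; see \cite[Section 2]{AW}.

\subsection{Symmetric decompositions}
Throughout, $h$ has degree $s\le d$, has nonnegative coefficients and satisfies (H). We assume that $r\ge\max\{s,\ell\}$, and that (S) holds unless $r\ge d+1$. Put
\[
X=\U h,\qquad Y=t^{d+1}X(1/t).
\]

\begin{lem}[\cite{AT,BS,J22}]\label{lem:criterion}
We have $Y=\U\big(t^{d+1}h(1/t)\big)$. The symmetric decomposition of $X$ is nonnegative, and it is interlacing if and only if $X\preceq Y$.
\end{lem}

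Nonnegativity is \cite[Corollary 3.3]{J22} under (S), and \cite[Theorem 1.2(b)]{AT} for $r\ge d+1$. Given nonnegativity, the criterion is due to Br\"and\'en and Solus; see \cite[Theorem 2.7 and the proof of Proposition 5.1]{J22}. For $r<\ell$ and $h_0>0$ the decomposition is not nonnegative \cite[Section 3]{J22}, so $\rho(d,s)\ge\ell$.

Call $(i,j)$ \textbf{admissible} if $0\le i\le j\le s$ and $i+j\le d+1$.

\begin{lem}\label{lem:pairs}
The polynomial $h$ is a nonnegative combination of binomials $t^i+t^j$ with $(i,j)$ admissible. If \textup{(S)} holds, we may also require $i+j\ge s$. Conversely, a nonnegative combination of degree $s$ of such binomials with $i+j\ge s$ satisfies \textup{(H)} and \textup{(S)}.
\end{lem}
\begin{proof}
For $0<u<h(1)$ let $\iota(u)$ be the least $i$ with $h_0+\cdots+h_i\ge u$, and put $\iota'(u)=\iota(h(1)-u)$. Then $2h=\int_0^{h(1)}(t^{\iota(u)}+t^{\iota'(u)})\,du$. For all but finitely many $u$, Property (H) gives $\iota(u)+\iota'(u)\le d+1$, and (S) gives $\iota(u)+\iota'(u)\ge s$. The converse can be checked on each binomial.
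\end{proof}

\subsection{The operator on monomials}
For $i\in\Z$ and $j\ge0$ define rational functions
\[
F_i^j=\sum_{k\in\Z,\ rk\ge i}\binom{rk-i+j}{j}t^k,\qquad A_i^j=(1-t)^{j+1}F_i^j .
\]
We omit the superscript when $j=d$. Thus $A_i=\U(t^i)$ for $i\ge0$, and
\[
X=\sum_ih_iA_i,\qquad Y=\sum_ih_iA_{d+1-i}.
\]
With $\partial=t\,\frac{d}{dt}$, comparison of coefficients gives
\begin{gather}
F_{i+r}^j=tF_i^j,\qquad F_i^j-F_{i+1}^j=F_i^{j-1},\qquad A_i^j=A_i^{j-1}+\cdots+A_{i+r-1}^{j-1},\label{eq:rec}\\
jF_i^j=(r\partial-i+j)F_i^{j-1},\qquad jF_{i+1}^j=(r\partial-i)F_i^{j-1}.\label{eq:diff}
\end{gather}

\begin{lem}[{\cite[Proposition 3.4]{J18}}]\label{lem:sequence}
For $i>-r$, the $A_i^j$ are nonzero polynomials with nonnegative coefficients, and $(A_i^j,\dots,A_{i+r}^j)$ is an interlacing sequence.
\end{lem}

Hence $\nu(A_i^j)$ is weakly increasing in $i$, and $\nu(A_{i+r}^j)=\nu(A_i^j)+1$. By \eqref{eq:rec} we also have $A_i^{j-1}\preceq A_i^j$.

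Let $E_i(N)=\binom{N+d-i}{d}$ and $E=E_{(d+1)/2}$, so that $E_i(N)=E(N+\frac{d+1}2-i)$. For $1\le i\le d+1$ we have $F_i=\sum_{k\ge1}E_i(rk)t^k$, and the same formula holds for $F_0-1$. Taking logarithms in $d!\,E(N)=\prod_{j=1}^d(N+j-\frac{d+1}2)$ gives
\begin{equation}\label{eq:crude}
\frac{E(N+y)}{E(N)}=\exp\Big(\frac{dy}{N}\big(1+O(d/N)\big)\Big)\qquad(N\ge2d,\ |y|\le d/2).
\end{equation}
Now let $r\ge3d/4$ be real and put $\epsilon_j=(j-\frac{d+1}2)/r$, so that $|\epsilon_j|<2/3$. If $d\to\infty$ and $d/r\to\delta$, then for each $k\ge1$
\begin{equation}\label{eq:limit}
\frac{E(rk+xr/d)}{E(rk)}=\prod_{j=1}^d\Big(1+\frac{x}{d(k+\epsilon_j)}\Big)\longrightarrow e^{\mu_kx},\qquad \mu_k=\int_{-1/2}^{1/2}\frac{du}{k+\delta u},
\end{equation}
locally uniformly for $x\in\mathbb C$. The product has modulus at most $e^{3|x|}$. Each $\mu_k$ increases with $\delta\in[0,4/3]$, and $2\mu_2(\delta)=\mu_1(\delta/2)$. Therefore
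\begin{equation}\label{eq:mu}
1\le\mu_1\le\tfrac34\log5<1.21,\qquad \tfrac12\le\mu_2\le\tfrac34\log2<0.52,\qquad \mu_1\ge2\mu_2 .
\end{equation}

\section{Lower bounds}\label{sec:lower}
Put $a(N)=\sum_ih_iE_i(N)$ and $b(N)=\sum_ih_iE_{d+1-i}(N)$.

\begin{lem}\label{lem:necessary}
If $\U h$ has an interlacing decomposition, then $b(r)/a(r)\le b(2r)/a(2r)$.
\end{lem}
\begin{proof}
Write $X_k$ and $Y_k$ for the coefficients of $X$ and $Y$, and note that $Y_0=0$. Expanding $X/(1-t)^{d+1}$ and $Y/(1-t)^{d+1}$ gives
\[
a(r)b(2r)-a(2r)b(r)=(X_1Y_2-X_2Y_1)+(d+1)X_0Y_2+\tbinom{d+1}{2}X_0Y_1 .
\]
This is nonnegative by Lemma~\ref{lem:criterion} and \eqref{eq:minor}.
\end{proof}

\begin{ex}\label{ex:six}
Let $d=6$ and $h=(1+t^6)+1000(t+t^6)+200t^3$. By Lemma~\ref{lem:pairs}, $h$ satisfies (H) and (S). We have
\[
\frac{b(7)}{a(7)}=\frac{948725}{974723}>0.973>\frac{31765448}{32651963}=\frac{b(14)}{a(14)},
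\]
so the decomposition is not interlacing for $r=7=d+1$.
\end{ex}

For $m\ge1$ let $\omega=d+1-2c\in\{1,2\}$. Then $m\equiv\omega\pmod 2$. For real $r\ge s$ define
\[
Q=E_\ell+E_s,\qquad B=E_c-E_{d+1-c},\qquad \Theta(r)=\frac{Q(2r)B(r)}{Q(r)B(2r)}\,.
\]

\begin{lem}\label{lem:theta}
Let $m\ge1$.
\begin{itemize}
\item[(i)] Inequality \eqref{eq:r0} is equivalent to $\Theta(r)\ge1$. If it holds for some $r\ge s$, it holds for all larger $r$. For integers $r>r_0$ we have $\Theta(r)\ge1+\frac1{3r}$.
\item[(ii)] If $m\le2$, then $r_0=s$. If $m=3$ and $d$ is large, then $r_0\le d$.
\item[(iii)] If $m\ge3$ and $d$ is large, then $r_0>dm/3.8$.
\item[(iv)] We have $r_0=\kappa dm+O(d)$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Pascal's rule gives $(d-1)!\,B(N)=(2N)^{\omega-1}\prod_{|j|<c}(N+j)$. Cancelling common factors, we get
\[
\frac{Q(N)}{B(N)}=\frac{N}{\omega d}\big(W(1/N)+W(-1/N)\big).
\]
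So $\Theta(r)$ is the right side of \eqref{eq:r0} divided by the left side. The Taylor coefficients $W_k$ of $W$ are nonnegative, and $W_0=1$. Thus
\[
\Theta(r)-1=\frac{1-\Sigma(r)}{\sum_{k\ge0}W_{2k}r^{-2k}},\qquad \Sigma(r)=\sum_{k\ge1}(1-2^{1-2k})W_{2k}r^{-2k}.
\]
The function $\Sigma$ decreases weakly to $0$, and the denominator is at most $1+2\Sigma(r)$. If $r>r_0$, then $\Sigma(r)\le(1-\frac1r)^2\,\Sigma(r-1)\le1-\frac1r$. The assertions follow.

(ii) For $m=1$ we have $\Sigma=0$, and for $m=2$ we have $\Sigma(s)=c(c+1)/(2s^2)<1$. For $m=3$ we have $W(z)=(1+cz)(1+(c+1)z)/(1-(c-1)z)$ with $c=d/2$, which gives $\Theta(d)\to38/35$.

(iii) Otherwise $\Theta(r)\ge1$ for $r=dm/3.8$, along a sequence with $d\to\infty$. We may assume that $d/r=3.8/m$ converges and that $1.9\,\omega/m\to\varepsilon$, where $\varepsilon\le1$. By \eqref{eq:limit},
\[
\Theta(r)\longrightarrow\frac{\cosh(1.9\mu_2)}{\cosh(1.9\mu_1)}\cdot\frac{\sinh(\varepsilon\mu_1)}{\sinh(\varepsilon\mu_2)}\ \le\ \frac{\chi(\mu_2)}{\chi(\mu_1)},\qquad\chi(\mu)=\frac{\cosh(1.9\mu)}{\sinh\mu}.
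\]
For $\varepsilon=0$ the second factor is to be read as $\mu_1/\mu_2$. The function $\log\chi$ is convex, and $\chi(\frac12)=2.85\ldots<2.90\ldots=\chi(1)$. By \eqref{eq:mu} it follows that $\chi(\mu_2)<\chi(1)\le\chi(\mu_1)$, a contradiction.

(iv) For $r\ge\max\{2d,dm/4\}$, estimate \eqref{eq:crude} gives
\[
\Theta(r)=\frac{2\cosh(\beta/2)}{\cosh\beta}\big(1+O(d/r)\big),\qquad\beta=\frac{dm}{2r}.
\]
The first factor has negative derivative for $\beta>0$, and it equals $1$ at $\beta=1/(2\kappa)<2$. Hence there is a constant $C$ such that $\Theta(\kappa dm+Cd)>1$ for all $m$, and $\Theta(\kappa dm-Cd)<1$ for all $m$ above some constant. For the remaining $m$ the lower bound is trivial. Now apply (i).
\end{proof}

\begin{prop}\label{prop:lower1}
Let $m\ge1$ and $s\le r<r_0$. For all large integers $M$, the polynomial
\[
h=(1+t^s)+M(t^c+t^{d-c})+M^2(t^\ell+t^s)
\]
satisfies \textup{(H)} and \textup{(S)}, and the decomposition of $\U h$ is not interlacing.
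\end{prop}
\begin{proof}
Properties (H) and (S) follow from Lemma~\ref{lem:pairs}. As $M\to\infty$ we have $a-b=(2M/\omega)B+O(1)$ and $b=M^2Q+O(M)$. Therefore
\[
a(r)b(2r)-a(2r)b(r)=(2M^3/\omega)\big(B(r)Q(2r)-B(2r)Q(r)\big)+O(M^2).
\]
This is negative for large $M$, since $\Theta(r)<1$. Apply Lemma~\ref{lem:necessary}.
\end{proof}

For small degrees the obstruction is a different one.

\begin{prop}\label{prop:lower2}
Fix $0<\gamma<1/4$. If $s$ is large enough and $d\ge2s-3$, then $\rho(d,s)>d-\lceil(\frac12+\gamma)s\rceil$.
\end{prop}
\begin{proof}
Put $j=\lceil(\frac12+\gamma)s\rceil$, $r=d-j$ and $h=1+Mt^j+t^s$, with $M$ chosen below. For large $s$ we have $r\ge\max\{s,\ell,d/2\}$, and $h$ satisfies (H) and (S) by Lemma~\ref{lem:pairs}. Interlacing would mean that $Z\preceq X$, where
\[
X=A_0+MA_j+A_s,\qquad Z=Y/t=A_{j+1}+MA_1+A_{j+1-s}.
\]
Fix $n\ge2$ with $(1-2\gamma)(n+2)\le n-1$, and let $k\in\{n,n+1\}$ and $|i|\le s$. Since $E_i(r(k-1))/E_i(rk)\le(1-\frac1{k+3})^d$, we have $[t^k]A_i=(1+o(1))E_i(rk)$ as $s\to\infty$, uniformly in $i$. With $\zeta=1+\frac{d}{r(n+2)}$ we also have
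\[
\zeta\ \le\ \frac{E_i(rk)}{E_{i+1}(rk)}=1+\frac{d}{rk-i}\ \le\ \zeta^{(n+2)/(n-1)}.
\]
Choose $M=\lceil\zeta^{(1+\gamma)s/2}\rceil$. At the argument $rk$ we then have $ME_j/E_0\le2\zeta^{-\gamma s/2}$ and $E_{j+1-s}/(ME_1)\le\zeta^{-\gamma s/2}$. So $A_0$ dominates $[t^k]X$, and $MA_1$ dominates $[t^k]Z$. This gives
\[
\frac{[t^k]X}{[t^k]Z}=\frac{1+o(1)}{M}\Big(1+\frac{d}{rk}\Big).
\]
As $1\le d/r\le2$, this ratio is smaller for $k=n+1$ than for $k=n$ once $s$ is large. That contradicts \eqref{eq:minor}.
\end{proof}

\section{Explicit upper bounds}\label{sec:explicit}
In this section we prove Theorem~\ref{thm:explicit}. Since $r\ge s$, Lemma~\ref{lem:sequence} shows that $X$ and $Y$ are real-rooted and that
\begin{equation}\label{eq:sandwich}
\nu(A_0)\le\nu(X)\le\nu(A_s),\qquad\nu(A_\ell)\le\nu(Y)\le\nu(A_{d+1}).
\end{equation}
For all but finitely many $\tau$ we have $\nu_\tau(Y)=d+1-\nu_{1/\tau}(X)$. Hence $\nu(Y)-\nu(X)$ does not change when $\tau$ is replaced by $1/\tau$. So if the decomposition of $X$ is not interlacing, there is a $\tau$ such that
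\[
\text{(I)}\quad\tau<1\ \text{ and }\ \nu(Y)<\nu(X),\qquad\text{or}\qquad\text{(II)}\quad\tau>1\ \text{ and }\ \nu(Y)>\nu(X)+1 .
\]
We may choose it so that $-\tau$ is not a zero of $X$, of $Y$, or of any $A_i^j$ with $j\le d$.

\subsection{A reflection inequality}
Fix $\tau>1$ and put $F_i^{-1}=F_i^0-F_{i+1}^0$, which vanishes unless $r\mid i$. Let $\varphi_j$ be the piecewise linear function with nodes $\Z-j/2$ and values $\varphi_j(i-j/2)=(-1)^jF_i^j(-\tau)$. By \eqref{eq:rec}, we have $\varphi_j(x+r)=-\tau\varphi_j(x)$, and the slope of $\varphi_j$ between two consecutive nodes is the value of $\varphi_{j-1}$ at their midpoint. For a center $z\in\frac12\Z$ and $0\le u\le r/2$ put
\[
D_j(u)=\varphi_j(z+u)+\varphi_j(z-u),\qquad O_j(u)=\varphi_j(z+u)-\varphi_j(z-u).
\]

\begin{lem}\label{lem:reflection}
For every $j\ge0$ and every center, $\sgn D_j$ is monotone on $[0,r/2]$.
\end{lem}
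\begin{proof}
The nodes of $\varphi_j$ are symmetric about $z$. So, away from nodes, $D_j'(u)=O_{j-1}(\bar u)$ and $O_j'(u)=D_{j-1}(\bar u)$, where $\bar u$ is the midpoint of the unit interval between nodes that contains $u$. The map $u\mapsto\bar u$ is weakly increasing. It takes $(0,r/2)$ into $[0,r/2]$, because the nodes and $r/2$ lie in $\frac12\Z$.

The functions $D_0$ and $O_0$ have nonzero slope for at most one value of $\bar u$, so they are monotone. As $O_0(0)=0$, the function $D_1$ is monotone too.

Let $j\ge2$, and assume the lemma for all smaller indices. For $0\le k<j$ we claim that
\begin{equation}\label{eq:lead}
\varphi_k(z-r/2)<0\ \text{ and }\ \varphi_k(z)<0\quad\Longrightarrow\quad\varphi_{k+1}(z)<0 .
\end{equation}
Indeed, for the center $z-r/2$ we have $D_k(0)<0$ and $D_k(r/2)=(1-1/\tau)\varphi_k(z)<0$. So $D_k<0$ throughout, and $(1+1/\tau)\varphi_{k+1}(z)=O_{k+1}(r/2)<0$.

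Now suppose that $\sgn D_j$ is not monotone for the center $z$. After replacing all $\varphi_k$ by their negatives if necessary, there are $u_1<u_2<u_3$ with $D_j(u_1)\ge0$ and $D_j(u_1)>D_j(u_2)<D_j(u_3)$. Then $O_{j-1}$ takes a negative value and later a positive one. Since $O_{j-1}(0)=0$, so does $D_{j-2}$. By induction $\sgn D_{j-2}$ is weakly increasing, and
\[
D_{j-2}(0)<0<D_{j-2}(r/2)=(1-\tau)\varphi_{j-2}(z-r/2).
\]
Thus $O_{j-1}$ first falls and then rises, so it is nonpositive up to some point and positive after it. In particular $-(1+\tau)\varphi_{j-1}(z-r/2)=O_{j-1}(r/2)>0$. Also $D_j$ first falls and then rises, so $2\varphi_j(z)=D_j(0)\ge D_j(u_1)\ge0$.

We have shown that $\varphi_{j-2}(z)$, $\varphi_{j-2}(z-r/2)$ and $\varphi_{j-1}(z-r/2)$ are negative. Applying \eqref{eq:lead} with $k=j-2$ and then with $k=j-1$ gives $\varphi_j(z)<0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:II}
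If $r\ge d+1-s/2$, then \textup{(II)} does not occur.
\end{prop}
\begin{proof}
Assume (II) and let $n=\nu(A_0)$. By \eqref{eq:sandwich} we have $\nu(A_{d+1-r})=\nu(A_{d+1})-1>\nu(X)\ge n$. Hence $r\le d$, so (S) holds. Moreover $\nu(X)=n$, and $\nu(A_i)=n+1$ for $d+1-r\le i\le r$.

Let $f$ be the piecewise linear function with $f(i)=(-1)^{n+1}F_i(-\tau)$. It is a translate of $\pm\varphi_d$, and it is positive on $[\lfloor s/2\rfloor,r]$. Since $\sum_ih_if(i)<0$, Lemma~\ref{lem:pairs} yields $i\le j\le s$ with $i+j\ge s$ and $f(i)+f(j)<0$. Let $z=(i+j)/2$. Then $f(z)>0$ and $f(j)>0$, so $f(i)<0$.

Thus $\nu(A_i)=n=\nu(A_{\lfloor z\rfloor-r})$, and $f$ is negative on $[\lfloor z\rfloor-r,i]$. This interval contains $z-r/2$, because $z-i\le s/2\le r/2$. Therefore $f(z+u)+f(z-u)$ is positive at $u=0$ and negative at $u=z-i$, while at $u=r/2$ it equals $(1-\tau)f(z-r/2)>0$. This contradicts Lemma~\ref{lem:reflection}.
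\end{proof}

\subsection{Second differences}
Now assume (I). By \eqref{eq:sandwich} we have $\ell<s$, and
\[
n:=\nu(A_\ell)=\nu(Y)\ge1,\qquad\nu(A_s)=\nu(X)=n+1 .
\]
For the rest of this section and in the next, put $f_i=(-1)^nF_i(-\tau)$.

\begin{lem}\label{lem:I}
Assume \textup{(I)}.
\begin{itemize}
\item[(i)] We have $f_i>0$ for $0\le i\le\ell$, and $f_i<0$ for $s\le i\le d+1$.
\item[(ii)] For every $\lambda\ge0$ there is an admissible pair with $f_i+f_j<\lambda(f_{d+1-i}+f_{d+1-j})$.
\item[(iii)] If $0\le i\le k\le\ell$ and $d+1-k\le r$, then $f_i\ge\min\{f_k,\,|f_{d+1-k}|/\tau\}$.
\end{itemize}
\end{lem}
\begin{proof}
Since $s\le r$, we have $\nu(A_0)\ge\nu(A_s)-1$ and $\nu(A_{d+1})\le\nu(A_\ell)+1$, which gives (i). Part (ii) follows from Lemma~\ref{lem:pairs} and the inequalities $\sum_ih_if_i<0<\sum_ih_if_{d+1-i}$.

For (iii) let $k'=d+1-k$. Then $k'-r\le i$ and $f_{k'-r}=|f_{k'}|/\tau$. If (iii) failed, the sequence $f_{k'-r},\dots,f_{k'}$ would fall, rise and fall again. Then the $r$ consecutive differences $F_j^{d-1}(-\tau)$ would change sign twice, which Lemma~\ref{lem:sequence} excludes.
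\end{proof}

\begin{lem}\label{lem:second}
Assume \textup{(I)}. Let $J\subseteq[0,d+1]$ be an interval of integers that contains $\ell$ and $s$. Put $L=\max J-\min J$ and $M=\max\{|f_i-f_{i+1}|:i,i+1\in J\}$. For $i\pm1\in J$ let
\[
y_i=\frac{r}{dM}\,|f_{i-1}-2f_i+f_{i+1}|,\qquad\nu_i=\nu(A_{i-1}^{d-2}).
\]
Then $\nu_i\ge n-2$ and $\nu_iy_i^2\le2+(1+2dL/r)\,y_i$.
\end{lem}
\begin{proof}
The first claim follows from $A_{i-1}^{d-2}\preceq A_{i-1}^{d-1}\preceq A_{i-1}$ and $\nu(A_{i-1})\ge\nu(A_0)=n$.

Put $g_j=F_j^{d-1}$, $G=F_{i-1}^{d-2}$, $R=\partial G/G$ and $V=-\partial R$, and evaluate everything at $t=-\tau$. Let $-\tau_k$ be the zeros of $A_{i-1}^{d-2}$, and put $u_k=\tau/(\tau-\tau_k)$ and $v=\tau/(1+\tau)<1/2$. Then
\[
R=\sum_ku_k-(d-1)v,\qquad V=\sum_ku_k(u_k-1)+(d-1)v(1-v).
\]
Exactly $\nu_i$ of the $u_k$ are at least $1$. The others are negative and satisfy $u_k(u_k-1)\ge|u_k|$. Hence $\nu_i\le R+2V$.

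By \eqref{eq:diff}, we have
\begin{gather*}
(d-1)g_{i-1}=(r\partial-i+d)G,\qquad(d-1)g_i=(r\partial-i+1)G,\\
d(d-1)F_i=(r\partial-i+d)(r\partial-i+1)G .
\end{gather*}
As $\partial^2G=(R^2-V)G$, it follows that
\[
rRG=(i-1)g_{i-1}+(d-i)g_i,\qquad r^2VG^2=(d-1)^2g_{i-1}g_i-d(d-1)F_iG .
\]
Here $|g_{i-1}|,|g_i|\le M$. Also $|F_i|\le LM$, because $f$ changes sign in $J$. Therefore
\[
\nu_ir^2G^2\le rdM|G|+2d^2M^2+2d^2LM|G| .
\]
Divide by $d^2M^2$ and use $|G|=|f_{i-1}-2f_i+f_{i+1}|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
If $s\le(d+1)/2$, then (H) is automatic, and (I) cannot occur because $s\le\ell$. So part (i) follows from Proposition~\ref{prop:II}.

In part (ii), Proposition~\ref{prop:II} again excludes (II). Assume (I) and take $J=[0,d+1]$. We first show that $\nu_i\ge1$ for all $i$. For $i\ge2$ this holds because $A_{i-1}^{d-2}(0)=0$. For $i=1$, note that $A_s$ has a simple zero at $0$ and another zero in $[-\tau,0)$. Summing the reciprocals of its nonzero zeros gives
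\[
\frac1\tau\le\frac{[t^2]A_s}{[t]A_s}\le\frac{E_s(2r)}{E_s(r)}\le\Big(2+\frac d{r-d}\Big)^d\le\Big(\frac{17}8\Big)^d .
\]
The polynomial $A_0^{d-2}$ has degree at most $d-2$ and constant term $1$. Its linear coefficient is $\binom{r+d-2}{d-2}-d+1$. Since $r\ge24(d-2)$, this is at least $25^{d-2}-d+1$, which exceeds $(d-2)(17/8)^d$. So $A_0^{d-2}$ has a zero in $[-\tau,0)$, as required.

Lemma~\ref{lem:second} now gives $y_i^2\le2+2y_i$, so $y_i<3$. Thus each of the $d$ second differences is smaller than $M/d$ in absolute value, and all first differences have the same sign. Hence $f_0>f_1>\cdots>f_{d+1}$. For every admissible pair it follows that $f_i\ge f_{d+1-j}$ and $f_j\ge f_{d+1-i}$. This contradicts Lemma~\ref{lem:I}(ii) with $\lambda=1$.
\end{proof}

\section{The optimal bound}\label{sec:optimal}
The main work in the proof of Theorem~\ref{thm:main} is the following upper bound.

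\begin{prop}\label{prop:upper}
For all large $d$, the decomposition of $\U h$ is interlacing if $m\le2$ and $r\ge d+1-s/2$, or if $m\ge3$ and $r>r_0$.
\end{prop}
\begin{proof}
Suppose there is a sequence of counterexamples with $d\to\infty$. We pass to subsequences freely. By Theorem~\ref{thm:explicit}(i) we have $m\ge1$. By Lemma~\ref{lem:theta}(ii) and (iii), in both cases
\[
r>r_0,\qquad r\ge d+1-\tfrac s2,\qquad r\ge\tfrac34d,\qquad\beta_d:=\frac{dm}{2r}\le1.9,
\]
and $r\ge d+1$ unless $m\le3$. By Proposition~\ref{prop:II}, alternative (I) holds. We may assume that $d/r\to\delta$ and $\beta_d\to\beta$, and that $n$ either tends to infinity or is constant.

\medskip\noindent\emph{Step 1: $n$ does not tend to infinity.}
Suppose it does, and apply Lemma~\ref{lem:second} to $J=[\ell-2m,s+2m]\cap[0,d+1]$. Here $dL/r\le10\beta_d\le19$, so $\max_iy_i\to0$. The absolute values of the second differences on $J$ therefore have sum $o(M)$. For large $d$ it follows that $f_i-f_{i+1}\ge M/2$ throughout $J$.

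Put $o_i=f_i-f_{d+1-i}$, and let $(i,j)$ be admissible. If $i\in J$, then $o_i+o_j\ge o_{d+1-j}+o_j=0$. Otherwise $0\le i<k:=\ell-2m$. We have $d+1-k\le r$, since either $r\ge d+1$, or $m\le3$ and $r\ge3d/4$. Moreover $f_k\ge mM$ and $f_{d+1-k}\le-mM$. So Lemma~\ref{lem:I}(iii) gives $o_i\ge f_i\ge mM$. On the other hand $o_j>0$ for $j\le\ell$, and $|o_j|\le mM$ for $\ell\le j\le s$. Again $o_i+o_j\ge0$. This contradicts Lemma~\ref{lem:I}(ii) with $\lambda=1$.

\medskip\noindent\emph{Step 2: the limit profile.}
From now on $n$ is constant. Let $v_k=E(rk)\tau^k$ and $K_d=v_{n+1}/v_n$. For $k\ge2$,
\[
\frac{v_{k-1}v_{k+1}}{v_k^2}=\prod_{j=1}^d\Big(1-\frac1{(k+\epsilon_j)^2}\Big)\le\Big(1-\frac1{(k+1)^2}\Big)^d .
\]
Put $\theta=1-(n+2)^{-2}$. For any choice of $\tau$ that keeps $K_d$ in a compact subset of $(0,\infty)$, we conclude that
\begin{equation}\label{eq:two}
\sum_{k\ge1,\ k\ne n,n+1}v_k=O(\theta^dv_n),\qquad\text{and also}\qquad 4^{-d}K_d\le\tau\le\Big(\frac{n+1}{n+2}\Big)^dK_d .
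\end{equation}

By the product in \eqref{eq:limit}, the ratios $E_\ell(rk)/E(rk)$ and $E_s(rk)/E(rk)$ lie between two positive constants. Consider the circle $|t|=\tau'$ whose radius would make $K_d$ equal to a sufficiently small constant. On it the $n$-th term of $F_s$ exceeds the sum of the absolute values of the other terms. By Rouch\'e's theorem $\nu_{\tau'}(A_s)=n$, and hence $\tau>\tau'$. In the same way, a sufficiently large constant gives $\nu_{\tau'}(A_\ell)=n+1$, and hence $\tau<\tau'$. So for our $\tau$ we may assume that $K_d\to K\in(0,\infty)$.

Put $\mu=\mu_n$ and $\mu'=\mu_{n+1}$. By \eqref{eq:limit} and \eqref{eq:two},
\[
\phi_d(x):=\frac{(-1)^n}{v_n}\sum_{k\ge1}E(rk+xr/d)(-\tau)^k\ \longrightarrow\ \phi(x):=e^{\mu x}-Ke^{\mu'x}
\]
locally uniformly on $\mathbb C$, and so with all derivatives. Define the \textbf{grid points}
\[
x_i=\frac dr\Big(\frac{d+1}2-i\Big)\qquad(0\le i\le d+1).
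\]
Then $x_{d+1-i}=-x_i$ and $x_\ell=\beta_d$, and $\phi_d(x_i)=f_i/v_n$ for $i\ge1$.

To make this true for $i=0$ as well, add $(-1)^nv_n^{-1}\big(\frac rd\max\{x-x_1,0\}\big)^4$ to $\phi_d$ on the real line. If $x_1\to\infty$, this term eventually vanishes on each bounded set. If $x_1$ is bounded, then $r\ge\mathrm{const}\cdot d^2$, and $v_n\ge\mathrm{const}\cdot E(r)\tau\ge\mathrm{const}\cdot(r/(12d))^d$. In both cases we still have $\phi_d\to\phi$ in $C^3$ on bounded intervals.

By Lemma~\ref{lem:I}(i) we have $\phi(-\beta)\le0\le\phi(\beta)$. Hence $K\le e^{(\mu-\mu')\beta}\le(\mu/\mu')^{\beta\mu}$. With \eqref{eq:mu} and $\beta\le1.9$, this gives
\begin{equation}\label{eq:K}
K<(\mu/\mu')^3;\qquad K<\mu/\mu'\ \text{ if }n\ge2;\qquad K<3.9\ \text{ if }n=1 .
\end{equation}

\medskip\noindent\emph{Step 3: the offending pair stays bounded.}
For $\lambda\in\{1,3\}$ put $\Lambda_d(x)=\phi_d(x)-\lambda\phi_d(-x)$, and define $\Lambda$ from $\phi$ in the same way. Lemma~\ref{lem:I}(ii) provides grid points $\xi_d$ and $\eta_d$ with
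\begin{equation}\label{eq:offend}
|\eta_d|\le\xi_d,\qquad\eta_d\le\beta_d,\qquad\Lambda_d(\xi_d)+\Lambda_d(-\eta_d)<0 .
\end{equation}
Fix $T\ge4$, and let $x\ge T$ be a grid point. As $d/r\le4/3$, there is a grid point $x_k\in[T-2,T]$. For large $d$ we have $d+1-k\le r$, because $k=d/2+O(1)$ if $r\le d$. So Lemma~\ref{lem:I}(i) and (iii) give
\[
\Lambda_d(x)\ge\phi_d(x)\ge\min\{\phi_d(x_k),\,|\phi_d(-x_k)|/\tau\}.
\]
Now $\tau\to0$, the function $\phi$ is negative on $(-\infty,-2]$, and $\phi(x)\to\infty$ as $x\to\infty$. Hence $\Lambda_d$ is uniformly bounded below on the grid points in $[-\beta_d,\infty)$, and $\xi_d\to\infty$ would imply $\Lambda_d(\xi_d)\to\infty$. By \eqref{eq:offend}, we may therefore assume that $\xi_d\to\xi$ and $\eta_d\to\eta$, with finite limits.

\medskip\noindent\emph{Step 4: three cases.}
We may assume that the same case occurs for all $d$.

\smallskip\noindent\emph{Case 1: $f_c\ge f_{d+1-c}$.}
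Take $\lambda=1$, so that $\Lambda_d$ is odd. By \eqref{eq:K} we have $\Lambda'''>0$ everywhere. Hence $\Lambda_d$ is convex on $[0,\xi+2]$ for large $d$. The smallest positive grid point is $x_c$, and $\Lambda_d(x_c)\ge0=\Lambda_d(0)$. So $\Lambda_d$ is nonnegative and weakly increasing along the grid points of $[0,\xi+2]$. This contradicts \eqref{eq:offend}.

\smallskip
In the remaining cases $f_c<f_{d+1-c}$. Then $K\ge\mu/\mu'$, since otherwise the odd part of $\phi$ would have positive derivative everywhere. Thus $\beta>0$, and $n=1$ by \eqref{eq:K}. In particular $\mu\ge2\mu'$.

\smallskip\noindent\emph{Case 2: $f_c<f_{d+1-c}$ and $f_\ell+f_s\le0$.}
Let $\psi(u)=\cosh(\mu u)/\cosh(\mu'u)$. The hypothesis gives $\psi(\beta)\le K$. Take $\lambda=3$, and put $w_0=\frac12\log3$, $w=(\xi-\eta)/2$ and $u=(\xi+\eta)/2$. Then $w\ge0$ and $0\le u\le\beta+w$. In the limit, \eqref{eq:offend} becomes
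\begin{equation}\label{eq:model}
\frac{\Lambda(\xi)+\Lambda(-\eta)}{4\sqrt3\cosh(\mu'u)}=\psi(u)\sinh(\mu w-w_0)-K\sinh(\mu'w-w_0)\ \le\ 0 .
\end{equation}
Suppose that $y=\mu'w-w_0\ge0$. Then
\[
\sinh(\mu w-w_0)\ge\sinh(2y+w_0)=\frac{4\sinh y\cosh y+1+2\sinh^2y}{\sqrt3}>\frac{4+2\sqrt2}{\sqrt3}\sinh y .
\]
This contradicts \eqref{eq:model}, because $\psi\ge1$ and $K<3.9<(4+2\sqrt2)/\sqrt3$. The case $\mu'w<w_0\le\mu w$ contradicts \eqref{eq:model} by the signs alone. So $\mu w<w_0$.

We have $\coth\ge2$ on $(0,w_0]$, and $0<(\log\psi)'<\mu$ on $(0,\infty)$. Together with \eqref{eq:model}, these give
\[
Ke^{\mu w}\le Ke^{2(\mu-\mu')w}\le K\,\frac{\sinh(w_0-\mu'w)}{\sinh(w_0-\mu w)}\le\psi(u)\le\psi(\beta+w)\le\psi(\beta)e^{\mu w}\le Ke^{\mu w}.
\]
So equality holds throughout. This forces $w=0$, $\xi=\eta=\beta$ and $K=\psi(\beta)$.

Let $\phi_+$ and $\phi_-$ be the even and odd parts of $\phi$. From $K=\psi(\beta)$ we get
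\[
\phi_-'(\beta)=(\mu-\mu')\cosh(\mu\beta),\qquad0<\phi_+'(\beta)<\mu\cosh(\mu\beta).
\]
Hence $\Lambda'(\beta)=4\phi_-'(\beta)-2\phi_+'(\beta)>0$. For large $d$, both $\Lambda_d(x)$ and $\phi_d(x)+\phi_d(-x)$ are therefore increasing on a fixed neighborhood of $\beta$. Using $\eta_d\le\xi_d$ and $\eta_d\le\beta_d$, we obtain
\[
\Lambda_d(\xi_d)+\Lambda_d(-\eta_d)\ge\Lambda_d(\eta_d)+\Lambda_d(-\eta_d)=-2\big(\phi_d(\eta_d)+\phi_d(-\eta_d)\big)\ge-2\,\frac{f_\ell+f_s}{v_1}\ge0 .
\]
This contradicts \eqref{eq:offend}.

\smallskip\noindent\emph{Case 3: $f_c<f_{d+1-c}$ and $f_\ell+f_s>0$.}
Since $\beta>0$, we have $r=O(d^2)$. By \eqref{eq:two},
\begin{align*}
0<f_\ell+f_s&=\tau Q(r)-\tau^2Q(2r)+O(\theta^dv_1),\\
0>f_c-f_{d+1-c}&=\tau B(r)-\tau^2B(2r)+O(\theta^dv_1).
\end{align*}
Here $\tau Q(r)\ge v_1$, and $\tau B(r)\ge\tau\big(E(r+\frac12)-E(r)\big)\ge\frac{d}{2r}v_1$. Hence
\[
\Theta(r)=\frac{\tau Q(2r)/Q(r)}{\tau B(2r)/B(r)}\le1+O(d\,\theta^d).
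\]
But $r>r_0$, so $\Theta(r)\ge1+\frac1{3r}$ by Lemma~\ref{lem:theta}(i). As $r=O(d^2)$, this is impossible for large $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:question}]
The condition $2s\ge d+4$ means $m\ge3$. So part (i) follows from Propositions~\ref{prop:upper} and~\ref{prop:lower1} and Lemma~\ref{lem:theta}(iii) and (iv). In part (ii), the upper bound is Proposition~\ref{prop:upper}. The lower bound follows from Proposition~\ref{prop:lower2} for large $s$, and from $\rho(d,s)\ge\ell$ for bounded $s$. Our standing assumptions require (S) only when $r\le d$.

For the corollary, part (ii) covers $m\le2$. By Lemma~\ref{lem:theta}, for large $d$ we have $r_0\le d$ if $m=3$, and $r_0>d+1$ if $m\ge4$. Finally, $m$ is largest when $s=d$.
\end{proof}

The constant $d_0$ comes from a compactness argument, which leaves the following open.

\begin{quest}
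Does Proposition~\ref{prop:upper} hold for every $d$?
\end{quest}

\section{Ehrhart theory}\label{sec:ehrhart}
Let $P\subset\mathbb R^d$ be a $d$-dimensional lattice polytope. Its \textbf{$h^\ast$-polynomial} is defined by
\[
\sum_{n\ge0}|nP\cap\Z^d|\,t^n=\frac{h_P^\ast(t)}{(1-t)^{d+1}};
\]
see \cite{BR}. It has nonnegative coefficients, satisfies (H) and (S), and $h_{rP}^\ast=\U h_P^\ast$. Our upper bounds therefore apply directly.

\begin{cor}\label{cor:ehrhart}
Let $s=\deg h_P^\ast$. Then $h_{rP}^\ast$ has an interlacing decomposition in each of the following cases:
\begin{itemize}
\item[(i)] $d\ge3$ and $r\ge3d^2$;
\item[(ii)] $r\ge d+1-s/2$, and either $2s\le d+1$, or $2s\le d+3$ and $d\ge d_0$;
\item[(iii)] $d\ge d_0$, $2s\ge d+4$ and $r>r_0(d,s)$.
\end{itemize}
\end{cor}

For $h=h_P^\ast$, the number $a(N)$ counts the lattice points of $NP$. By Ehrhart--Macdonald reciprocity, $b(N)$ counts those in the interior. So Lemma~\ref{lem:necessary} says that interlacing fails whenever the proportion of interior lattice points drops from $rP$ to $2rP$. This can happen for dilation factors of quadratic size.

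\begin{thm}\label{thm:polytope}
For every large $d$ there is a $d$-dimensional lattice simplex $P$ such that the symmetric decomposition of $h_{rP}^\ast$ is not interlacing for $r=\lfloor d^2/8\rfloor$.
\end{thm}
\begin{proof}
Write $d+1=2k+j$ with $j\in\{2,3\}$. Choose $c_1,\dots,c_j\in\{1,2\}$ such that $g=(2k+c_1+\cdots+c_j)/3$ is an integer. For an integer $M\ge1$, let $\Gamma$ be the lattice generated by $\Z^{d+1}$ and the vectors
\[
\tfrac13(1,\dots,1,c_1,\dots,c_j),\qquad\tfrac1{3M+1}(1,-1,\dots,1,-1,0,\dots,0),
\]
where the second vector ends in $j$ zeros. Let $P$ be the convex hull of the unit vectors, regarded as a lattice simplex for the affine lattice $\Gamma\cap\{\sum x_i=1\}$. Then $h_P^\ast$ enumerates the points of $\Gamma\cap[0,1)^{d+1}$ by coordinate sum \cite[Chapter 3]{BR}.

For $|v|\le1/2$, the fractional parts of $\frac13+v$ and $\frac13-v$ have sum $\frac23$ if $|v|<\frac13$, and sum $\frac53$ if $|v|>\frac13$. Going through the three cosets of the subgroup generated by the second vector, we find
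\[
h_P^\ast=1+3Mt^k+(2M+1)(t^g+t^{d+1-g})+M(t^{g+k}+t^{d+1-g-k}).
\]
The last two summands are invariant under reversal in degree $d+1$. As $M\to\infty$, we therefore have
\begin{align*}
(a-b)/M&\longrightarrow3(E_k-E_{k+j}),\\
b/M&\longrightarrow3E_{k+j}+2(E_g+E_{d+1-g})+E_{g+k}+E_{d+1-g-k}.
\end{align*}
Here $k=d/2+O(1)$ and $g=d/3+O(1)$. For $N\in\{r,2r\}$, estimate \eqref{eq:crude} shows that as $d\to\infty$ these two limits are asymptotic to
\[
\frac{3jd}{N}\,E(N)\qquad\text{and}\qquad\Big(1+2\cosh\frac{d^2}{6N}\Big)^2E(N),
\]
respectively. Hence, letting first $M\to\infty$ and then $d\to\infty$,
\[
\frac{a(r)/b(r)-1}{a(2r)/b(2r)-1}\longrightarrow2\left(\frac{1+2\cosh(2/3)}{1+2\cosh(4/3)}\right)^2=0.93\ldots<1 .
\]
So $b(r)/a(r)>b(2r)/a(2r)$ for large $d$ and sufficiently large $M$, and Lemma~\ref{lem:necessary} applies.
\end{proof}

For lattice polytopes the optimal bound thus lies between $d^2/8$ and $\kappa d^2+O(d)$. We have not determined its leading constant.

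\end{document}
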